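\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cb}{\mathrm{C}_{\mathrm{b}}(\Omega)}
\newcommand{\Mt}{\mathrm{M}_{\mathrm{t}}(\Omega)}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\tco}{\tau_{\mathrm{co}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[On the range of automatic equitightness]{On the range of automatic equitightness of bi-continuous semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

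\begin{abstract}
Equitightness of a bi-continuous semigroup is usually derived from sufficient conditions on the underlying space. This paper determines how far such conditions can go. For metrisable $\Omega$, all bi-continuous semigroups on $\Cb$ are equitight if and only if $\Omega$ is a Radon space and a Prohorov space. Among Borel spaces this singles out the Polish spaces, and for Markov semigroups the Polish and the countable ones. For the Mackey dual of a separable Banach lattice the exact condition is weak sequential completeness. Beyond lattices this criterion breaks down: we construct a separable, non-reflexive, weakly sequentially complete $\mathscr{L}_\infty$-space on which every completely continuous operator is weakly compact. In particular, Grothendieck's reciprocal Dunford--Pettis property does not imply his Dieudonn\'e property.
\end{abstract}
\maketitle

\section{Introduction}

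Many semigroups that arise from Markov processes, from flows or by duality are not strongly continuous for the norm of the Banach space on which they act. K\"uhnemund's bi-continuous semigroups \cite{Kuh} accommodate them by asking for continuity of the orbits in a coarser locally convex topology $\tau$, and for equicontinuity along norm-bounded $\tau$-convergent sequences. Perturbation theory needs a stronger estimate, called equitightness, which is uniform on the unit ball \cite{EF,F04}. For a transition semigroup on $\Cb$ it says that the transition probabilities are uniformly tight when time and starting point range over compact sets.

Farkas proved that equitightness is automatic on $\Cb$ for Polish $\Omega$ and asked where else this happens \cite[Theorem 2.4, Remark 2.5]{F04}. He also gave a counterexample over the ordinal space $[0,\omega_1)$ \cite[Example 4.1]{F11}. General sufficient conditions for equicontinuity in the mixed topology are due to Kunze \cite{Kun} and Kraaij \cite{Kra}. Kruse and Schwenninger \cite{KS} linked them to equitightness and verified them in the standard examples. Their results cover $\Cb$ for Polish spaces and hemicompact $k_{\mathbb{R}}$-spaces. They also cover the Mackey dual of a Banach space $X$ that is strongly weakly compactly generated \cite{SW}, or weakly sequentially complete with an almost shrinking basis \cite{Kal,Wil}. Hypotheses of this kind recur in later work \cite{KS2,KSe}. In this paper we ask whether they are needed.

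For $\Cb$ with metrisable $\Omega$ we answer Farkas's question completely. Equitightness is automatic precisely if every finite Borel measure on $\Omega$ is Radon and Prohorov's theorem holds in $\Omega$ (Theorem \ref{thm:Cb}). By a theorem of Preiss \cite{Pre}, Farkas's result therefore extends to no further Borel space. Positivity changes the answer: for Markov semigroups on Borel spaces, equitightness is automatic precisely on the Polish spaces and the countable spaces (Theorem \ref{thm:markov}).

For Mackey duals, weak sequential completeness of $X$ is necessary, and it is sufficient for separable Banach lattices and separable $L$-embedded spaces (Proposition \ref{prop:mackey}). This suggests that it should suffice for all separable spaces. Our second main result refutes this. There is a separable, non-reflexive, weakly sequentially complete space $X$ such that \emph{every} bounded operator on $X'$ generates a bi-continuous semigroup for the Mackey topology, while only the adjoint operators generate equitight ones (Theorem \ref{thm:mackey}).

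Behind this is a question about two properties introduced by Grothendieck \cite{Gro}. A Banach space has the \emph{reciprocal Dunford--Pettis property} if every operator on it that maps weakly Cauchy sequences to norm convergent ones is weakly compact. It has the \emph{Dieudonn\'e property} if the same conclusion holds for every operator that maps weakly Cauchy sequences to weakly convergent ones. The second property implies the first, and a weakly sequentially complete space with the second is reflexive. We show that every separable space $W$ embeds into a separable $\mathscr{L}_\infty$-space $X$ with the first property such that $X/W$ is weakly sequentially complete (Theorem \ref{thm:space}). Hence the two properties differ. We have not found an earlier example separating them.

The closest predecessor of this embedding theorem is due to Bourgain and Pisier \cite{BP}, see also \cite{LA}. They make $X/W$ a Schur space, so that the quotient map is completely continuous and the reciprocal Dunford--Pettis property fails. From \cite{BP} and \cite{BD} we borrow the idea of attaching finite-dimensional pieces with a small coupling constant. Our comparison of $X/W$ with a model space is an estimate of the type used for the Kadets distance \cite{KO}. The new ingredient is a norm that couples infinitely many of the pieces and so keeps enough weakly null sequences.

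Section \ref{sect:notions} fixes the terminology. Section \ref{sect:Cb} treats $\Cb$, and Section \ref{sect:space} contains the construction. In Section \ref{sect:appl} we apply it to Mackey duals and also settle the case of spaces of measures over Polish spaces. We do not classify non-metrisable state spaces, nor do we give an intrinsic description of all separable $X$ whose Mackey dual has automatic equitightness.

\section{Notions and preliminaries}\label{sect:notions}

Scalars are real or complex, operators are bounded and linear, and $X'$ denotes the dual of a Banach space $X$. Numbered references to \cite{KS} are to its first arXiv version.

A triple $(X,\|\cdot\|,\tau)$ is a \emph{sequentially complete Saks space} if $(X,\|\cdot\|)$ is a Banach space, $\tau$ is a coarser Hausdorff locally convex topology with norming dual, and norm-bounded $\tau$-Cauchy sequences converge in $\tau$. Let $\mathcal{P}_\tau$ be a directed system of seminorms generating $\tau$. The \emph{mixed topology} $\gamma$ is the finest linear topology that agrees with $\tau$ on norm-bounded sets. A sequence is $\gamma$-null if and only if it is norm-bounded and $\tau$-null \cite[I.1.10]{Coo}. The space $(X,\gamma)$ is \emph{C-sequential} if every sequentially continuous seminorm on it is continuous, cf.\ \cite[Proposition 3.13]{KS}.

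\begin{defn}
Let $(X,\|\cdot\|,\tau)$ be a sequentially complete Saks space.
\begin{enumerate}[label=(\alph*)]
\item An operator $B\in\mathcal{L}(X)$ is \emph{bi-continuous} if it preserves $\gamma$-null sequences.
\item An exponentially bounded semigroup $(T(t))_{t\ge0}$ in $\mathcal{L}(X)$ is \emph{$\tau$-bi-continuous} if its orbits are $\tau$-continuous and, for each $\gamma$-null sequence $(x_n)$, we have $T(t)x_n\to0$ in $\tau$, uniformly for $t$ in compact intervals.
\item A family $(S_i)_{i\in I}$ in $\mathcal{L}(X)$ is \emph{equitight} if for all $\eps>0$ and $p\in\mathcal{P}_\tau$ there are $\widetilde p\in\mathcal{P}_\tau$ and $C\ge0$ with
\[
p(S_ix)\le C\widetilde p(x)+\eps\|x\|,\qquad i\in I,\ x\in X.
\]
For a single operator we say \emph{tight}.
\item A semigroup is \emph{locally equitight} if $(T(t))_{t\le t_0}$ is equitight for every $t_0$. It is \emph{quasi-equitight} if $(e^{-\alpha t}T(t))_{t\ge0}$ is equitight for some $\alpha$.
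\item The Saks space has \emph{automatic equitightness} if every $\tau$-bi-continuous semigroup on it is locally equitight.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:KS}
\begin{enumerate}[label=(\alph*)]
\item For exponentially bounded semigroups, local equitightness and quasi-equitightness coincide. Indeed, if $\alpha$ exceeds the growth bound, then large times are absorbed by the term $\eps\|x\|$.
\item A tight operator in $\mathcal{L}(X)$ is $\gamma$-continuous \cite[Proposition 3.12]{KS}.
\item If $(X,\gamma)$ is C-sequential, then every $\tau$-bi-continuous semigroup is quasi-$\gamma$-equicontinuous \cite[Theorem 3.17]{KS}. This gives automatic equitightness if $\gamma=\tau$. By the same theorem and \cite[Example 3.11]{KS}, it also does so for $\Cb$ with the compact-open topology and for dual spaces with the weak$^*$ topology.
\end{enumerate}
\end{rem}

The following way of producing semigroups is implicit in \cite[Example 4.1]{F11}.

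\begin{prop}\label{prop:exp}
If $B\in\mathcal{L}(X)$ is bi-continuous, then $(e^{tB})_{t\ge0}$ is a $\tau$-bi-continuous semigroup. If, in addition, every $e^{tB}$ is tight, then $B$ is tight.
\end{prop}
\begin{proof}
The semigroup is norm continuous and exponentially bounded. Each $p\in\mathcal{P}_\tau$ is dominated by a multiple of the norm. So for a $\gamma$-null sequence $(x_n)$, dominated convergence yields
\[
\sup_{0\le t\le t_0}p(e^{tB}x_n)\le\sum_{k=0}^\infty\frac{t_0^k}{k!}\,p(B^kx_n)\longrightarrow0 .
\]
The tight operators form a norm-closed subspace of $\mathcal{L}(X)$ containing $\id$, and $t^{-1}(e^{tB}-\id)\to B$ in norm as $t\to0$.
\end{proof}

\section{Tightness on spaces of bounded continuous functions}\label{sect:Cb}

Throughout this section $(\Omega,d)$ is a non-empty metric space. With the supremum norm and the compact-open topology $\tco$, the space $\Cb$ is a sequentially complete Saks space. Its mixed topology is denoted by $\beta_0$.

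We write $\Prob(\Omega)$ for the Radon probability measures with the weak topology. This topology is induced by the bounded Lipschitz metric $\rho$, and the finitely supported measures are dense \cite[Chapter 8]{Bog}. A bounded set $H$ of measures is \emph{uniformly tight} if for each $\eps>0$ there is a compact $L\subset\Omega$ with $|\nu|(\Omega\setminus L)\le\eps$ for all $\nu\in H$.

\begin{defn}
We call $\Omega$ a \emph{Radon space} if every finite Borel measure on it is Radon, and a \emph{Prohorov space} if every compact subset of $\Prob(\Omega)$ is uniformly tight. We call it a \emph{Borel space} if it is homeomorphic to a Borel subset of a Polish space.
\end{defn}

\begin{rem}\label{rem:kernel}
Let $(S_i)_{i\in I}$ be a bounded family in $\mathcal{L}(\Cb)$ with $(S_if)(x)=\int f\dd\nu_{i,x}$ for finite Borel measures $\nu_{i,x}$. Then $(S_i)$ is equitight if and only if $\{\nu_{i,x}\mid i\in I,\ x\in K\}$ is uniformly tight for every compact $K\subset\Omega$. Sufficiency is clear. For necessity, use that $|\nu|(\Omega\setminus L)$ is the supremum of $|\int f\dd\nu|$ over all $f$ in the unit ball that vanish on $L$.
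\end{rem}

For singletons, part (a) of the next proposition is Le Cam's theorem \cite{LeC}, and we use his argument.

\begin{prop}\label{prop:lecam}
\begin{enumerate}[label=(\alph*)]
\item Let $H_0,H_1,\ldots\subset\Prob(\Omega)$ be uniformly tight, with $H_0\neq\emptyset$. If every open set containing $H_0$ contains all but finitely many $H_n$, then $\bigcup_{n\ge0}H_n$ is uniformly tight.
\item If $H\subset\Prob(\Omega)$ is compact and $(f_k)$ is $\beta_0$-null, then $\sup_{\mu\in H}\int|f_k|\dd\mu\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $0<\eps<1$ and choose compact sets $L_n$ with $\mu(L_n)>1-\eps$ for $\mu\in H_n$. Put $U_\delta:=\{x\mid d(x,L_0)<\delta\}$. The set $\{\mu\mid\mu(U_\delta)>1-\eps\}$ is open and contains $H_0$. Hence there are $\delta_n\in(0,\infty]$ with $\delta_n\to0$ and $\mu(U_{\delta_n})>1-\eps$ for $\mu\in H_n$. The set $L_0\cup\bigcup_{n\ge1}(L_n\cap\overline{U_{\delta_n}})$ is compact and has measure at least $1-2\eps$ for all the measures in question.

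(b) Otherwise, after passing to a subsequence, there is a convergent sequence $(\mu_k)$ in $H$ with $\inf_k\int|f_k|\dd\mu_k>0$. This is impossible, since $(\mu_k)$ is uniformly tight by (a).
\end{proof}

Let $\Omega^{\mathrm d}$ be the closed set of non-isolated points of $\Omega$.

\begin{prop}\label{prop:derived}
If $\Omega^{\mathrm d}$ is empty or a Prohorov space, then $\Omega$ is a Prohorov space.
\end{prop}
\begin{proof}
Let $H\subset\Prob(\Omega)$ be compact. Suppose that $D\subset\Omega$ is closed and consists of isolated points. Then every subset of $D$ is open and closed. So the functions $\mu\mapsto\mu(D\setminus E)$, for finite $E\subset D$, are continuous on $H$ and decrease to zero. By Dini's theorem they do so uniformly. Taking $D=\Omega$ settles the case $\Omega^{\mathrm d}=\emptyset$.

Otherwise choose $r(x)\in\Omega^{\mathrm d}$ with $d(x,r(x))\le2d(x,\Omega^{\mathrm d})$ for each $x\in\Omega$. Then $d(r(x),y)\le3d(x,y)$ for $y\in\Omega^{\mathrm d}$, so $r$ is a continuous retraction. The image of $H$ under $r$ is compact in $\Prob(\Omega^{\mathrm d})$. Given $0<\eps<1$, there is thus a compact $L\subset\Omega^{\mathrm d}$ such that $F:=r^{-1}(L)$ satisfies $\mu(F)\ge1-\eps$ for all $\mu\in H$.

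The sets $D_k:=\{x\in F\mid d(x,L)\ge1/k\}$ are closed and consist of isolated points. Choose finite sets $E_k\subset D_k$ with $\mu(D_k\setminus E_k)\le2^{-k}\eps$ for $\mu\in H$. The closed set $F\setminus\bigcup_k(D_k\setminus E_k)$ contains $L$ and has only finitely many points at distance at least $1/k$ from $L$, for each $k$. Hence it is compact, and its measure is at least $1-2\eps$ for all $\mu\in H$.
\end{proof}

We come to our first main theorem. The implication (a)$\Rightarrow$(b) belongs to the classical theory of strict topologies \cite{MW,Sen}, and (b)$\Rightarrow$(c) is due to \cite{KS}. The point is the way back.

\begin{thm}\label{thm:Cb}
For a metrisable space $\Omega$ the following assertions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Omega$ is a Radon space and a Prohorov space.
\item $(\Cb,\beta_0)$ is C-sequential.
\item Every $\tco$-bi-continuous semigroup on $\Cb$ is quasi-equitight.
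\item Every norm continuous $\tco$-bi-continuous semigroup on $\Cb$ consists of tight operators.
\end{enumerate}
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b): Let $p$ be a sequentially $\beta_0$-continuous seminorm. Then $p\le M\|\cdot\|_\infty$ for some $M>0$. Let $H$ be the weak$^*$ closure in $\Cb'$ of the moduli $|\phi|$ of all linear functionals $\phi$ dominated by $p$. It is weak$^*$ compact, and $p(f)\le\sup_{\psi\in H}\psi(|f|)$ by the Hahn--Banach theorem.

If $f_n\downarrow0$ pointwise, then every sequence $(g_n)$ with $|g_n|\le f_n$ is $\beta_0$-null by Dini's theorem. Therefore
\[
\sup_{\psi\in H}\psi(f_n)\le\sup_{|g|\le f_n}p(g)\longrightarrow0 .
\]
So every $\psi\in H$ is a finite Borel measure, and hence a Radon measure. For a fixed point $x_0$, the measures $M^{-1}\psi+(1-M^{-1}\psi(\Omega))\delta_{x_0}$, $\psi\in H$, form a compact subset of $\Prob(\Omega)$. Thus $H$ is uniformly tight. For each $\eps>0$ we obtain a compact $L$ with $p(f)\le M\sup_L|f|+\eps\|f\|_\infty$. This makes $p$ continuous for $\beta_0$ by \cite[I.1.7, I.1.8]{Coo}.

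(b)$\Rightarrow$(c)$\Rightarrow$(d): See Remark \ref{rem:KS}.

(d)$\Rightarrow$(a): By Proposition \ref{prop:exp}, every bi-continuous operator is tight. For a finite Borel measure $\mu$, the operator $f\mapsto(\int f\dd\mu)\mathbf{1}$ is bi-continuous by dominated convergence. So $\mu$ is Radon by Remark \ref{rem:kernel}.

By Proposition \ref{prop:derived} it remains to show that a non-empty compact set $H\subset\Prob(\Omega^{\mathrm d})$ is uniformly tight. Choose a sequence $(\lambda_n)$ in $H$ that has every element of $H$ as a cluster point. Choose finitely supported $\mu_n\in\Prob(\Omega^{\mathrm d})$ with $\rho(\mu_n,\lambda_n)\le1/n$. No atom of $\mu_n$ is an isolated point of $\Omega$. So we can move each atom by less than $1/n$ to a point outside the support of $\mu_n$. This gives $\mu_n'\in\Prob(\Omega)$, singular to $\mu_n$, with $\rho(\mu_n,\mu_n')\le1/n$.

The set $\widetilde H:=H\cup\{\mu_n,\mu_n'\mid n\in\N\}$ is compact. The signed measures $\nu_n:=\mu_n-\mu_n'$ converge weakly to zero, because every subsequence has a further subsequence along which $\mu_n$ and $\mu_n'$ have a common limit. Moreover $|\nu_n|=\mu_n+\mu_n'$.

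Fix $x_0\in\Omega^{\mathrm d}$ and points $x_n\neq x_0$ with $d(x_{n+1},x_0)<d(x_n,x_0)/4$ for $n\ge1$. There are continuous functions $h_n\colon\Omega\to[0,1]$ with pairwise disjoint supports and $h_n(x_n)=1$. Define
\[
Bf:=\sum_{n=1}^\infty\Bigl(\int f\dd\nu_n\Bigr)h_n,\qquad f\in\Cb .
\]
The series converges uniformly, and $\|Bf\|_\infty\le2\sup_{\mu\in\widetilde H}\int|f|\dd\mu$. By Proposition \ref{prop:lecam} (b) the operator $B$ is bi-continuous, and hence tight. Remark \ref{rem:kernel}, applied to the compact set $\{x_0,x_1,\ldots\}$, shows that $(\nu_n)$ is uniformly tight. Then so is $(\mu_n)$, and so is its closure, which contains $H$.
\end{proof}

\begin{cor}\label{cor:borel}
For a Borel space $\Omega$, the space $\Cb$ has automatic equitightness if and only if $\Omega$ is Polish.
\end{cor}
\begin{proof}
Borel spaces are Radon. By Preiss's theorem \cite{Pre}, a separable metrisable coanalytic space is a Prohorov space if and only if it is Polish.
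\end{proof}

A \emph{Markov semigroup} on $\Cb$ consists of positive operators that fix $\mathbf{1}$. The operator $B$ in the proof of Theorem \ref{thm:Cb} relies on cancellation, and on countable spaces this cannot be avoided.

\begin{thm}\label{thm:markov}
For a Borel space $\Omega$ the following assertions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every $\tco$-bi-continuous Markov semigroup on $\Cb$ is locally equitight.
\item $\Omega$ is Polish or countable.
\end{enumerate}
If (b) fails, there is a norm continuous $\tco$-bi-continuous Markov semigroup such that no $T(t)$ with $t>0$ is tight.
\end{thm}
\begin{proof}
Let $(T(t))_{t\ge0}$ be a $\tco$-bi-continuous Markov semigroup. By Dini's theorem, $f\mapsto(T(t)f)(x)$ is integration against some $P_t(x)\in\Prob(\Omega)$. The map $(t,x)\mapsto P_t(x)$ is continuous, because $\Omega$ is metrisable and the orbits are $\tco$-continuous.

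(b)$\Rightarrow$(a): The Polish case is Farkas's theorem, so let $\Omega$ be countable. Fix $t_0>0$ and write
\[
H(C):=\{P_t(x)\mid 0\le t\le t_0,\ x\in C\},\qquad C\subset\Omega .
\]
By Remark \ref{rem:kernel} we must show that $H(K)$ is uniformly tight for compact $K$.

First let $K=\{x\}$. The transition probabilities define a contraction semigroup on the separable space $\ell^1(\Omega)$. Its orbits are measurable, since each function $t\mapsto P_t(y)(\{z\})$ is upper semicontinuous. Hence they are norm continuous on $(0,\infty)$ \cite[Theorem 10.2.3]{HP}. So the sets $H_n:=\{P_t(x)\mid t_0/(n+1)\le t\le t_0/n\}$ are compact in $\ell^1(\Omega)$, and in particular uniformly tight. Proposition \ref{prop:lecam} (a) with $H_0:=\{\delta_x\}$ shows that $H(\{x\})$ is uniformly tight.

For general $K$, call $y\in K$ \emph{good} if $H(C)$ is uniformly tight for some neighbourhood $C$ of $y$ in $K$. The good points form an open subset of $K$, and $H(C)$ is uniformly tight for every compact set $C$ of good points. Suppose that some point is not good. The set of all such points is countable and compact, so it has an isolated point $x$. Choose $r>0$ such that all $y\in K$ with $0<d(x,y)\le r$ are good, and put
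\[
C_n:=\{y\in K\mid r/(n+1)\le d(x,y)\le r/n\}.
\]
Each $H(C_n)$ is uniformly tight. By joint continuity and compactness of $[0,t_0]$, every open set containing $H(\{x\})$ contains all but finitely many $H(C_n)$. Proposition \ref{prop:lecam} (a) now shows that $x$ is good, a contradiction.

Finally, suppose that (b) fails. Then $\Omega$ contains a Cantor set $\Delta$. By Preiss's theorem there is a compact set $H\subset\Prob(\Omega)$ that is not uniformly tight. Being compact and metrisable, $H$ is a continuous image of $\Delta$. Dugundji's extension theorem \cite{Dug} provides a continuous map $\kappa\colon\Omega\to\Prob(\Omega)$ with $\kappa(\Delta)=H$.

The Markov operator $(Bf)(x):=\int f\dd\kappa(x)$ is bi-continuous by Proposition \ref{prop:lecam} (b). So $T(t):=e^{t(B-\id)}$ defines a norm continuous $\tco$-bi-continuous Markov semigroup. Its transition probabilities satisfy $P_t(x)\ge te^{-t}\kappa(x)$. By Remark \ref{rem:kernel}, no $T(t)$ with $t>0$ is tight.
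\end{proof}

Thus on $\mathrm{C}_{\mathrm b}(\mathbb{Q})$ all bi-continuous Markov semigroups are equitight, although the mixed topology is not C-sequential and some signed semigroups are not equitight.

\section{Complete continuity and weak compactness}\label{sect:space}

An operator is \emph{completely continuous} if it maps weakly null sequences to norm null sequences or, equivalently, weakly Cauchy sequences to norm convergent ones. We use two classical facts.
\begin{enumerate}[label=(\roman*)]
\item A Banach space is an $\mathscr{L}_\infty$-space if and only if its bidual is injective \cite{LR}. Such a space has the Dunford--Pettis property, that is, weakly compact operators on it are completely continuous.
\item If an operator $S$ on $\mathrm{C}(K)$, $K$ compact, is not weakly compact, then there is a sequence $(g_i)$ in $\mathrm{C}(K)$ with $\sup_K\sum_i|g_i|<\infty$ and $\inf_i\|Sg_i\|>0$ \cite{Pel}.
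\end{enumerate}

\begin{thm}\label{thm:space}
Every separable Banach space $W$ embeds isometrically into a separable $\mathscr{L}_\infty$-space $X$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item An operator from $X$ into a Banach space is completely continuous if and only if it is weakly compact.
\item $X/W$ is weakly sequentially complete and has the Radon--Nikod\'ym property.
\end{enumerate}
\end{thm}

We obtain (b) by comparing $X/W$ with a simpler space through a map that need not be linear.

\begin{prop}\label{prop:transfer}
Let $Q$ be a Banach space with a boundedly complete $1$-unconditional finite-dimensional decomposition. Let $V$ be a Banach space and $\Phi\colon V\to Q$ a map such that, with $\eps:=1/20$,
\begin{equation}\label{eq:close}
\biggl|\,\Bigl\|\sum_ic_iv_i\Bigr\|-\Bigl\|\sum_ic_i\Phi(v_i)\Bigr\|\,\biggr|\le\eps\sum_i|c_i|\,\|v_i\|
\end{equation}
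for all finite families of scalars $c_i$ and vectors $v_i\in V$. Then $V$ is weakly sequentially complete and has the Radon--Nikod\'ym property.
\end{prop}
\begin{proof}
The space $Q$ is isometric to a separable dual space. On bounded sets its weak$^*$ topology is that of coordinatewise convergence.

Let $(v_n)$ be weakly Cauchy in $V$ with weak$^*$ limit $v''\in V''$, and suppose that $D:=\dist(v'',V)>0$. After subtracting a vector of $V$, we may assume $\|v''\|<2D$. By the Hahn--Banach theorem, the convex hull of each tail of $(v_n)$ then meets the ball of radius $2D$. Passing to convex blocks, we may therefore assume $\|v_n\|\le2D$ for all $n$.

The sequence $z_n:=\Phi(v_n)$ is bounded. Along a subsequence it converges coordinatewise to some $z\in Q$. Along a further subsequence there is a block sequence $(y_n)$ of the decomposition with $\|z_n-z-y_n\|\le\eps D/3$.

Fix $k\in\N$. Since $(v_{2i}-v_{2i+1})$ is weakly null, there are convex coefficients $(\lambda_i)_{i\ge k}$ with $\|\sum_i\lambda_i(v_{2i}-v_{2i+1})\|\le\eps D$. By \eqref{eq:close},
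\[
\Bigl\|\sum_i\lambda_i(z_{2i}-z_{2i+1})\Bigr\|\le5\eps D .
\]
Unconditionality gives
\[
\Bigl\|\sum_i\lambda_iy_{2i}\Bigr\|\le\Bigl\|\sum_i\lambda_i(y_{2i}-y_{2i+1})\Bigr\|\le5\eps D+\tfrac23\eps D,
\]
and hence $\|\sum_i\lambda_iz_{2i}-z\|\le6\eps D$. Put $u_k:=\sum_i\lambda_iv_{2i}$. Another application of \eqref{eq:close} yields $\|u_k-u_1\|\le12\eps D+4\eps D$ for all $k$. Since $u_k\to v''$ weak$^*$, we get $D\le\|v''-u_1\|\le16\eps D$, a contradiction.

For the Radon--Nikod\'ym property it suffices to show that every uniformly bounded $V$-valued martingale $(g_n)$, relative to finite $\sigma$-algebras $\mathcal{F}_n$, is Cauchy in $L^1$ \cite[Chapter V]{DU}. Put
\[
s:=\sup_n\|g_n\|_1,\qquad\theta:=\limsup_{m,n\to\infty}\|g_m-g_n\|_1,\qquad z_n:=\Phi\circ g_n .
\]
Applying \eqref{eq:close} on each atom of $\mathcal{F}_n$ gives $\|z_n-\mathbb{E}(z_m|\mathcal{F}_n)\|_1\le2\eps s$ for $m\ge n$. Let $h_n$ be the weak$^*$ limit of $\mathbb{E}(z_m|\mathcal{F}_n)$ as $m\to\infty$ along a fixed free ultrafilter. Then $(h_n)$ is a uniformly bounded martingale with $\|h_n-z_n\|_1\le2\eps s$. It converges in $L^1$ because $Q$ is a separable dual space. By \eqref{eq:close},
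\[
\|g_m-g_n\|_1\le\|z_m-z_n\|_1+2\eps s\le\|h_m-h_n\|_1+6\eps s,
\]
so $\theta\le6\eps s$. Apply this estimate to the martingales $(g_n-g_N)_{n\ge N}$ and let $N\to\infty$. We obtain $\theta\le6\eps\theta$, that is, $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Set $\eta:=1/60$. We regard $W$ as a subspace of $\mathrm{C}[0,1]$ and fix finite-dimensional subspaces $W_1\subset W_2\subset\ldots$ with dense union in $W$.

\emph{Step 1: The construction.} We define recursively
\begin{itemize}
\item compact metrisable spaces $K_n$ with continuous surjections $K_n\to K_{n-1}$, through which $\mathrm{C}(K_{n-1})$ is regarded as a subspace of $\mathrm{C}(K_n)$;
\item finite-dimensional normed spaces $Z_0\subset Z_1\subset\ldots$;
\item linear maps $J\colon Z_n\to\mathrm{C}(K_n)$, each extending the previous one.
\end{itemize}
As soon as $K_n$ is defined, we fix a dense sequence in $\mathrm{C}(K_n)$. We start with $K_0:=[0,1]$ and $Z_0:=\{0\}$.

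For $n\ge1$ put
\[
G_n:=W_n+J(Z_{n-1})\subset\mathrm{C}(K_{n-1}).
\]
Choose a finite-dimensional space $E_n\subset\mathrm{C}(K_{n-1})$ that contains $G_n$, all $E_m$ with $m<n$, and the first $n$ terms of the dense sequences fixed so far. Let
\[
Z_n:=E_1\times\dots\times E_n,\qquad N_n:=G_1\times\dots\times G_n,
\]
and equip $Z_n$ with the norm
\begin{equation}\label{eq:norm}
\|(f_1,\dots,f_n)\|:=\max\biggl(\sum_j\Bigl\|\sum_{m\in I_j}|f_m|\Bigr\|_\infty^2\biggr)^{1/2}.
\end{equation}
The maximum runs over all families $(I_j)$ of pairwise disjoint subsets of $\{1,\dots,n\}$. We identify $Z_{n-1}$ isometrically with the vectors whose last entry is zero. Multiplying the entries by scalars of modulus at most one does not increase the norm. In particular, all coordinate projections $P_I$ are contractive.

Next, put
\[
K_n:=[0,1]\times\{c\in Z_n'\mid\|c\|\le1,\ c|_{N_n}=0\}.
\]
Restricting $c$ to $Z_{n-1}$ defines a continuous map $K_n\to K_{n-1}$. It is surjective, since a functional on $Z_{n-1}$ can be extended by composing it with $P_{\{1,\dots,n-1\}}$. Finally, for $z=(f_1,\dots,f_n)\in Z_n$ define
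\[
\widehat z(s,c):=c(z),\qquad\Sigma z:=f_1+\dots+f_n,\qquad Jz:=\widehat z+\eta\,\Sigma z .
\]
This completes the recursion.

Let $K$ be the inverse limit of the $K_n$. By the Stone--Weierstra{\ss} theorem, $\bigcup_nE_n$ is dense in $\mathrm{C}(K)$. The spaces $G_n$ increase, and we set
\[
X:=\overline{\textstyle\bigcup_nG_n}\subset\mathrm{C}(K).
\]
This space is separable and contains $W$. Let $Z$ be the completion of $\bigcup_nZ_n$, let $N$ be the closure of $\bigcup_nN_n$ in $Z$, and let $q\colon Z\to Q:=Z/N$ be the quotient map. For $z\in Z_n$ we have
\begin{equation}\label{eq:basic}
\|\Sigma z\|_\infty\le\|z\|,\qquad\|\widehat z\|_\infty=\dist(z,N_n)=\|qz\|.
\end{equation}
The first equality is the Hahn--Banach theorem. The second holds because $P_{\{1,\dots,n\}}$ is contractive and maps $N$ into $N_n$. Thus $J$ extends to an operator $Z\to X$. Note also that
\begin{equation}\label{eq:kernel}
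Ja=\eta\,\Sigma a\in G_n,\qquad a\in N_n .
\end{equation}

\emph{Step 2: $X$ is an $\mathscr{L}_\infty$-space.} For $f\in E_n$ let $[f,n]\in Z$ be the vector whose only non-zero entry is $f$, in position $n$. Its norm is $\|f\|_\infty$. The operators
\[
j_n\colon E_n\to X,\qquad j_nf:=\eta^{-1}J[f,n],
\]
are uniformly bounded, and $j_ng=g$ for $g\in G_n$ by \eqref{eq:kernel}. Fix a free ultrafilter $\mathcal{U}$ on $\N$. For $f\in\bigcup_nE_n$ let $\Pi f\in X''$ be the weak$^*$ limit of $(j_nf)$ along $\mathcal{U}$. Then $\Pi$ extends to an operator $\mathrm{C}(K)\to X''$ that agrees on $X$ with the canonical embedding.

Composing $\Pi''$ with the canonical projection $X''''\to X''$ shows that $X''$ is complemented in the injective space $\mathrm{C}(K)''$. By (i), $X$ is an $\mathscr{L}_\infty$-space, and weakly compact operators on $X$ are completely continuous.

\emph{Step 3: Completely continuous operators are weakly compact.} Let $T\colon X\to Y$ be an operator that is not weakly compact. Then $T''\Pi\colon\mathrm{C}(K)\to Y''$ is not weakly compact either, as it extends $T$. By (ii) and a summable perturbation, there are $\delta>0$ and $f_i\in\bigcup_nE_n$ with
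\[
M:=\sup_K\sum_i|f_i|<\infty,\qquad\|T''\Pi f_i\|>\delta .
\]
The vector $T''\Pi f_i$ is the weak$^*$ limit of $(Tj_nf_i)_n$ along $\mathcal{U}$. So we can choose $n_1<n_2<\ldots$ with $f_i\in E_{n_i}$ and $\|Tj_{n_i}f_i\|>\delta$.

Let $I\subset\N$ be finite and $|c_i|\le1$. For the vector $\sum_{i\in I}c_i[f_i,n_i]$, at most $|I|$ terms of the outer sum in \eqref{eq:norm} are non-zero, and each of them is at most $M^2$. Therefore
\[
\Bigl\|\sum_{i\in I}c_i[f_i,n_i]\Bigr\|\le M\sqrt{|I|}.
\]
It follows that $([f_i,n_i])_i$ is weakly null in $Z$. Then $(j_{n_i}f_i)_i$ is weakly null in $X$, and $T$ is not completely continuous. This proves (a).

\emph{Step 4: The model space.} The projections $P_I$ leave $N$ invariant. So the spaces $q(P_{\{n\}}Z)$ form a $1$-unconditional finite-dimensional decomposition of $Q$, where zero summands are discarded.

By \eqref{eq:norm} we have $\|z\|^2\ge\sum_j\|P_{I_j}z\|^2$ for pairwise disjoint sets $I_j$. Applying this to $z+a$ with $a\in N$ gives
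\[
\|qz\|^2\ge\sum_j\|qP_{I_j}z\|^2 .
\]
Hence the decomposition of $Q$ is boundedly complete.

\emph{Step 5: Comparison of $X/W$ with $Q$.} Write $V:=X/W$ and $\overline Jz:=Jz+W$. A function $w\in W$ depends only on the coordinate $s\in[0,1]$. For $z\in Z_n$ we thus have
\[
(\widehat z+w)(s,c)-(\widehat z+w)(s,-c)=2c(z),
\]
and so $\|\widehat z+w\|_\infty\ge\|\widehat z\|_\infty$. Together with \eqref{eq:basic} and density, this gives
\begin{equation}\label{eq:gap}
\bigl|\,\|\overline Jz\|-\|qz\|\,\bigr|\le\eta\|z\|,\qquad z\in Z .
\end{equation}

We claim that every $v\in\overline J(Z_n)$ has a preimage $z\in Z_n$ with $\|z\|\le2\|v\|$. This is clear for $n=0$. Assume it for $n-1$, and let $z\in Z_n$ be a preimage of $v$ of minimal norm. By \eqref{eq:basic} we can write $z=z_1+a$ with $a\in N_n$ and $\|z_1\|=\|qz\|$. Then $\|a\|\le2\|z\|$.

By \eqref{eq:kernel} and the definition of $G_n$, the vector $\overline Ja$ lies in $\overline J(Z_{n-1})$, and its norm is at most $2\eta\|z\|$. The induction hypothesis gives $z_2\in Z_{n-1}$ with $\overline Jz_2=\overline Ja$ and $\|z_2\|\le4\eta\|z\|$. Now $z_1+z_2$ is another preimage of $v$ in $Z_n$. Minimality and \eqref{eq:gap} yield
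\[
\|z\|\le\|qz\|+4\eta\|z\|\le\|v\|+5\eta\|z\|,
\]
which proves the claim.

The union of the spaces $\overline J(Z_n)$ is dense in $V$. So each $v\in V$ is the sum of a series from this union whose norms add up to at most $\frac32\|v\|$. By the claim there is $z_v\in Z$ with $\overline Jz_v=v$ and $\|z_v\|\le3\|v\|$. Put $\Phi(v):=qz_v$. Applying \eqref{eq:gap} to $z=\sum_ic_iz_{v_i}$ gives \eqref{eq:close} with $\eps=3\eta=1/20$. Proposition \ref{prop:transfer} now proves (b).
\end{proof}

\begin{cor}\label{cor:space}
There is a separable, non-reflexive, weakly sequentially complete $\mathscr{L}_\infty$-space with the Radon--Nikod\'ym property and the reciprocal Dunford--Pettis property. It does not have the Dieudonn\'e property.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:space} to $W=\ell^1$. Weak sequential completeness and the Radon--Nikod\'ym property pass from $W$ and $X/W$ to $X$ \cite{CG}. The identity of $X$ maps weakly Cauchy sequences to weakly convergent ones, but it is not weakly compact.
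\end{proof}

\section{Applications}\label{sect:appl}

Let $X$ be a Banach space and $\mu^*:=\mu(X',X)$ the Mackey topology on $X'$. By Krein's theorem, this is the topology of uniform convergence on weakly compact subsets of $X$. The triple $(X',\|\cdot\|,\mu^*)$ is a sequentially complete Saks space whose mixed topology is $\mu^*$ itself \cite[Example 2.4 (c), Section 4]{KS}.

Recall from Godefroy and Talagrand that $X$ has \emph{property (X)} if $X$ contains every $x''\in X''$ that satisfies
\begin{equation}\label{eq:X}
x''\Bigl(\text{weak}^*\text{-}\sum_ky_k\Bigr)=\sum_kx''(y_k)
\end{equation}
for all weakly unconditionally Cauchy series $\sum_k y_k$ in $X'$. Separable weakly sequentially complete Banach lattices have this property, see \cite{God}. So do separable $L$-embedded spaces \cite{Pfi}, which include the separable preduals of von Neumann algebras.

\begin{prop}\label{prop:mackey}
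If $(X',\|\cdot\|,\mu^*)$ has automatic equitightness, then $X$ is weakly sequentially complete. If $X$ has property (X), then $(X',\|\cdot\|,\mu^*)$ has automatic equitightness. In particular, for separable Banach lattices automatic equitightness of the Mackey dual is equivalent to weak sequential completeness.
\end{prop}
\begin{proof}
Let $(x_n)$ be weakly Cauchy with weak$^*$ limit $x''$, and let $(y_k)$ be $\mu^*$-null. Suppose that $|x''(y_k)|>2\delta>0$ for infinitely many $k$. Then we can choose $k_1<k_2<\ldots$ and $m_i>i$ with $|y_{k_i}(x_i)|<\delta$ and $|y_{k_i}(x_{m_i})|>2\delta$. This is impossible, since $(x_{m_i}-x_i)$ is weakly null. Hence $x''(y_k)\to0$.

So for $y_0\in X'\setminus\{0\}$ the operator $y\mapsto x''(y)y_0$ is bi-continuous. Under automatic equitightness it is $\mu^*$-continuous, by Proposition \ref{prop:exp} and Remark \ref{rem:KS} (b). This means that $x''\in X$.

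Now let $X$ have property (X), and let $\sum_k y_k$ be weakly unconditionally Cauchy in $X'$. By Schur's theorem, the operator $X\to\ell^1$, $x\mapsto(y_k(x))_k$, maps weakly compact sets to compact sets. Hence the series converges in $\mu^*$. Every sequentially $\mu^*$-continuous linear functional therefore satisfies \eqref{eq:X} and belongs to $X$. Thus $(X',\mu^*)$ is a Mackey--Mazur space, and so it is C-sequential \cite[Proposition 3.14]{KS}. Remark \ref{rem:KS} (c) completes the proof.
\end{proof}

The next theorem shows that this criterion does not extend to all separable spaces. It also shows that in \cite[Theorem 4.9 (a)]{KS} the almost shrinking basis cannot be replaced by an arbitrary Schauder basis.

\begin{thm}\label{thm:mackey}
There is a non-reflexive, weakly sequentially complete Banach space $X$ with a Schauder basis and the Radon--Nikod\'ym property for which the following assertions hold:
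\begin{enumerate}[label=(\alph*)]
\item A sequence in $X'$ converges in $\mu^*$ if and only if it converges in $\sigma(X',X'')$.
\item Every $\mu^*$-bi-continuous semigroup on $X'$ is strongly continuous for the norm.
\item For every $B\in\mathcal{L}(X')$ the semigroup $(e^{tB})_{t\ge0}$ is $\mu^*$-bi-continuous. It is locally equitight if and only if $B$ is the adjoint of an operator on $X$.
\end{enumerate}
In particular, $(X',\|\cdot\|,\mu^*)$ does not have automatic equitightness.
\end{thm}
\begin{proof}
Take the space $X$ from Corollary \ref{cor:space}. As a separable $\mathscr{L}_\infty$-space it has a Schauder basis \cite{JRZ}.

(a) For a weak$^*$-null sequence $(y_k)$ consider the operator $T\colon X\to c_0$ given by $Tx:=(y_k(x))_k$. The sequence is $\mu^*$-null if and only if $T$ is completely continuous. It is $\sigma(X',X'')$-null if and only if $T$ is weakly compact. These conditions agree by Theorem \ref{thm:space} (a).

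(b) By (a) the orbits are weakly continuous, and a weakly continuous semigroup on a Banach space is strongly continuous \cite[Chapter X]{HP}.

(c) By (a) every $B\in\mathcal{L}(X')$ is bi-continuous, so Proposition \ref{prop:exp} applies. If the semigroup is locally equitight, then $B$ is tight. Hence it is $\mu^*$-continuous, and therefore an adjoint. Conversely, let $B=A'$. For weakly compact $C\subset X$ the set $\{e^{tA}x\mid0\le t\le t_0,\ x\in C\}$ is weakly compact, because $t\mapsto e^{tA}$ is norm continuous. So $(e^{tB})_{t\le t_0}$ is $\mu^*$-equicontinuous, and in particular equitight.

Finally, if $x''\in X''\setminus X$ and $y_0\in X'\setminus\{0\}$, then $y\mapsto x''(y)y_0$ is not an adjoint.
\end{proof}

We close with the space $\Mt$ of bounded Radon measures, carrying the total variation norm and the topology $\sigma:=\sigma(\Mt,\Cb)$.

\begin{exa}\label{ex:measures}
For Polish $\Omega$, the space $(\Mt,\|\cdot\|,\sigma)$ has automatic equitightness if and only if $\Omega$ is compact.

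If $\Omega$ is compact, then $\Mt$ is the dual of a separable Banach space, and the claim follows from Remark \ref{rem:KS} (c) and \cite[Remark 3.19 (b)]{KS}.

Otherwise choose an unbounded continuous function $\varphi\colon\Omega\to[0,\infty)$. Multiplication by $e^{-t\varphi}$ is a $\tco$-bi-continuous semigroup on $\Cb$. Hence $S(t)\nu:=e^{-t\varphi}\nu$ is a $\sigma$-bi-continuous semigroup on $\Mt$ \cite[Theorem 3.5]{F11}. Let $\widetilde p(\nu):=\max_{i\le k}|\int f_i\dd\nu|$ with $f_1,\dots,f_k\in\Cb$. Choose points $x_n$ with $\varphi(x_n)\ge1$ and $\varphi(x_{n+1})/\varphi(x_n)\to\infty$ such that all the sequences $(f_i(x_n))_n$ converge. For $\nu_n:=\delta_{x_n}-\delta_{x_{n+1}}$ and $t_n:=1/\varphi(x_n)$ we get
\[
\widetilde p(\nu_n)\to0,\qquad\|\nu_n\|\le2,\qquad\int\mathbf{1}\dd\bigl(S(t_n)\nu_n\bigr)\to e^{-1}.
\]
So $(S(t))_{t\le1}$ is not equitight.
\end{exa}

\begin{rem}
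Example \ref{ex:measures} shows that \cite[Theorem 4.6]{KS}, as stated in the first arXiv version, requires $\Omega$ to be compact. Its proof uses the weak compactness of the unit ball of $\Mt$, which fails for non-compact Polish spaces. The results of \cite{KS} used in the present paper do not depend on that assertion.
\end{rem}

\end{document}
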